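# Deformations of ℚ-Fano 3-folds with non-ordinary terminal singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sharp criterion, in terms of pluri-anticanonical systems, for a deformation of a weighted homogeneous singular point to extend to a Fano variety. We apply it to the $A_{1,2}/4$ singularity, the remaining case of the ℚ-smoothing conjecture for ℚ-Fano 3-folds. For any Picard number, a counterexample must either have one of three baskets or deform to a 3-fold with a distinguished non-seminormal surface. No anticanonical divisor is needed.

## 0. Introduction

A *ℚ-Fano 3-fold* is a normal complex projective 3-fold $X$ with terminal singularities and $-K_X$ ample. We assume neither ℚ-factoriality nor Picard number one.

**Definition 0.1.** A *ℚ-smoothing* of $X$ is a deformation over a disk whose other fibers have only cyclic quotient singularities.

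**Problem.** Does every ℚ-Fano 3-fold have a ℚ-smoothing?

Altınok, Brown and Reid conjectured that it does [ABR, 4.8.3]. Namikawa [Na] proved this for Gorenstein $X$, and Minagawa [Mi] for Fano index 1. The closest earlier results are Sano's.

**Theorem 0.2** (Sano [Sa1], [Sa2], [Sa3]). *Let $X$ be a ℚ-Fano 3-fold.*

1. *The deformations of $X$ are unobstructed.*
2. *$X$ has a small deformation with only quotient singularities and $A_{1,2}/4$ singularities*
$$\{x^2+y^2+z^3+u^2=0\}\big/\tfrac14(1,3,2,1).$$
3. *If a member of $|-K_X|$ has isolated singularities, then $X$ has a ℚ-smoothing.*

The smoothing method of these papers uses the coboundary map of [NS], which vanishes at an $A_{1,2}/4$ point [Sa2]. Our first theorem reaches deformations that this map does not detect.

**Definition 0.3.** An isolated singular point $p$ of an $n$-fold $X$ is *weighted homogeneous* if its canonical cover is $V=\{f=0\}\subset\mathbb C^{n+1}$, where $f$ has degree $d$ for positive integer weights $w_0,\dots,w_n$, and the covering group $G$ acts diagonally.

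The space $T^1_p$ is then spanned by monomials $g$ with the character of $f$. The *level* of $g$ is $\deg g+\sum w_j-2d$. Let $T^1_p(e)$ be the quotient of $T^1_p$ by the monomials of level $>e$.

For $D\in|-mK_X|$, let $v_p(D)$ be the weighted order in $\mathcal O_V$ of a local equation of $D$. For a linear system, take the minimum over its members.

**Main Theorem 1.** *Let $X$ be a normal projective variety of dimension $n\ge3$ with $-K_X$ ample. Assume that its singularities are isolated and that their canonical covers are hypersurfaces. Let $p_1,\dots,p_l$ be weighted homogeneous points, and let $e_1,\dots,e_l\ge0$ be integers. Suppose that a linear system $\mathcal M\subset|-mK_X|$ satisfies*
$$v_{p_i}(\mathcal M)>me_i,\qquad \dim_{p_i}\operatorname{Bs}\mathcal M\le1\qquad(1\le i\le l).$$
*Then $T^1_X\to\bigoplus_i T^1_{p_i}(e_i)$ is surjective.*

The strict inequality is necessary (Example 1). The coboundary method, including its higher-dimensional versions [FL], [Te], concerns levels $\le0$.

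An $A_{1,2}/4$ point has weights $(3,3,2,3)$, and $T^1_p=\mathbb Cz$ has level 1. We call $p$ *removable* if $T^1_X\to T^1_p$ is surjective. We call a reduced surface *seminormal at $p$* if, at each of its points near $p$ other than $p$, it is smooth or has two smooth transversal branches. The empty surface is allowed.

**Main Theorem 2.** *Let $p$ be an $A_{1,2}/4$ point of a ℚ-Fano 3-fold $X$.*

1. *There are $m>0$ and $D\in|-mK_X|$ with $v_p(D)>m$, unless $|-kK_X|=\emptyset$ for $k=1,2,3$ and $X$ is as in this table.*

| basket | $(-K_X)^3$ |
|---|---|
| $2\times(1,2),\ (1,3),\ (1,4),\ 3\times(2,5)$ | $1/60$ |
| $5\times(1,2),\ 2\times(1,3),\ (1,4),\ (2,7)$ | $1/84$ |
| $5\times(1,2),\ (1,3),\ (1,4),\ (3,10)$ | $1/60$ |

2. *Suppose that such divisors exist. Let $B_p$ be the union of the prime divisors through $p$ that lie in all of them, for all $m$. If $B_p$ is seminormal at $p$, then $p$ is removable.*
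3. *Suppose that $p\notin\operatorname{Bs}|-4K_X|$, and that for some $k\le3$ the support of a member of $|-kK_X|$ is seminormal at $p$. Then $p$ is removable.*

**Corollary 0.4.** *If a ℚ-Fano 3-fold has no ℚ-smoothing, then either it is as in the table, or a small deformation of it has an $A_{1,2}/4$ point $p$ at which $B_p$ is not seminormal.*

Recall that the non-ordinary terminal points are those of type $cAx/4$.

**Corollary 0.5.** *A ℚ-Fano 3-fold $X$ has a ℚ-smoothing in each of these cases.*

1. *$|-2K_X|$ or $|-3K_X|$ has finite base locus, or $|-4K_X|$ is free.*
2. *Each non-ordinary point lies outside $\operatorname{Bs}|-4K_X|$, and is at worst an isolated singularity of some member of $|-2K_X|$ or $|-3K_X|$.*

We do not prove the full conjecture, since we cannot exclude either alternative in Corollary 0.4. We know no 3-fold as in the table.

In §1 we dualize the lifting problem, and §2 contains the local results. The main theorems are proved in §3 and §4, and §5 gives examples. The use of very singular ℚ-divisors is borrowed from the theory of adjoint linear systems [La, Chapter 10]. The link between logarithmic residues and normal crossings in Lemma 2.3 goes back to K. Saito; see [GS].

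**Notation.** $T^1$ denotes the space of first order deformations, and $P_{-m}=h^0(X,-mK_X)$. A germ $(V,q)$ is identified with a small contractible Stein representative, and $V'=V\setminus\{q\}$. We use the analytic topology, with GAGA on projective varieties.

## 1. Obstructions to lifting local deformations

Let $X$ and the $p_i$ be as in Main Theorem 1, and let $(V,q)$ be the canonical cover of one $p_i$. The Poincaré residue $\omega_0$ generates $\omega_V$ and has degree $\sum w_j-d$. By [Sch] and contraction with $\omega_0$,
$$T^1_V=H^1(V',\Theta)=H^1(V',\Omega^{n-1}).$$
The level of a monomial is its degree in the last group. Local duality gives a perfect pairing
$$H^1(V',\Omega^{n-1})\times H^{n-2}(V',\Omega^1)\to\mathbb C,\qquad \langle\xi,\lambda\rangle=\int_{\text{link}}\xi\wedge\lambda, \tag{1.1}$$
which pairs degree $k$ with degree $-k$. Extend a functional on $T^1_p(e)$ by zero on the other $G$-eigenspaces of $T^1_V$. It then becomes a class in $H^{n-2}(V',\Omega^1)$ with components of degree $\ge-e$.

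Let $\pi:Z\to X$ be the cyclic cover of degree $N$ branched along a general member of $|-NK_X|$, with $N$ large and divisible. Write $\Gamma$ for its group and $\Sigma=\pi^{-1}\{p_1,\dots,p_l\}$. Near a singular point of $X$, the cover is a disjoint union of canonical covers. Hence $H=\pi^*(-K_X)$ is an ample Cartier divisor and $\Omega^1_Z$ is reflexive. We trivialize $H$ near $\Sigma$ by $\omega_0^{-1}$.

**Proposition 1.1.** *Suppose that $(\lambda_i)\in\bigoplus(T^1_{p_i})^*$ annihilates the image of $T^1_X$. Then there is a $\Gamma$-invariant class*
$$\alpha\in H^{n-2}(Z\setminus\Sigma,\Omega^1_Z(-H))$$
*which restricts to $\lambda_i$ around each point over $p_i$.*

*Proof.* Put $\mathcal F=(\Omega_X^1\otimes\omega_X)^{**}$. Since $\omega_X$ has depth $n\ge3$, the group $\operatorname{Ext}^1(\mathcal F,\omega_X)$ can be computed on the smooth locus. So it equals $T^1_X$, and the same holds locally. By global and local duality, the transpose of $T^1_X\to\bigoplus T^1_{p_i}$ is the second map of the exact sequence
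$$H^{n-2}(X\setminus\{p_1,\dots,p_l\},\mathcal F)\to\bigoplus H^{n-1}_{p_i}(\mathcal F)\to H^{n-1}(X,\mathcal F).$$
Thus $(\lambda_i)$ comes from the first group. Pull-back of forms extends by reflexivity to a map $\mathcal F\to\pi_*\Omega^1_Z(-H)$, and this gives $\alpha$. ∎

**Lemma 1.2.** *A ℚ-Fano 3-fold without a ℚ-smoothing has arbitrarily small deformations with a non-removable $A_{1,2}/4$ point.*

*Proof.* Take a small representative of the Kuranishi family. Its base is smooth, and it is versal at every point. The fibers with a non-quotient singularity form a closed analytic subset of the base. This subset must be the whole base, since otherwise a general disk would give a ℚ-smoothing.

Among the fibers as in Theorem 0.2(2), choose one with the fewest $A_{1,2}/4$ points. This number is positive. If one of these points were removable, unobstructedness would give a deformation inducing $f+tz=0$ there, with $t\ne0$. That hypersurface is smooth. Each other $A_{1,2}/4$ point either persists or becomes a set of quotient points, and quotient points are rigid. This contradicts minimality. ∎

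## 2. Weighted homogeneous singularities

Let $V$ be as in Definition 0.3, with coordinates $x_j$. For a common multiple $r$ of the weights, put $\mathfrak a=(x_0^{r/w_0},\dots,x_n^{r/w_n})$. Let $\tilde V\to V$ be a log resolution of $\mathfrak a$ which is an isomorphism over $V'$, and let $F$ be its reduced exceptional divisor. Define a ℚ-divisor $P$ by $\mathfrak a\mathcal O_{\tilde V}=\mathcal O(-rP)$.

**Lemma 2.1.**

1. *A function of weighted order $\ge k$ has divisor $\ge kP$ on $\tilde V$.*
2. *Let $(i,j)=(1,n-1)$ or $(n-2,1)$. A class in $H^i(V',\Omega^j)$ with components of degree $\ge k$ extends to $H^i(\tilde V,\Omega^j(\log F)(-\lceil kP\rceil))$.*

*Proof.* We have $\operatorname{div}x_s\ge w_sP$ for every $s$, which gives (1). Equality holds on the open set $\tilde V_s$ where $x_s^{r/w_s}$ generates $\mathfrak a\mathcal O_{\tilde V}$. These sets cover $\tilde V$, and $\tilde V_s\cap V'=\{x_s\ne0\}$.

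The groups in (2) can be computed algebraically on the punctured affine cone. Represent a homogeneous class of degree $k'\ge k$ by a homogeneous Čech cocycle for the cover by the sets $\{x_s\neq0\}$. Its component with index set $I$ is a sum of terms
$$(\text{Laurent monomial})\cdot dx_{s_1}\wedge\dots\wedge dx_{s_j}$$
of degree $k'$, with negative exponents only for indices in $I$. Each $dx_s$ is a section of $\Omega^1(\log F)$ vanishing along $F$ to order at least $w_sP$. So on $\bigcap_{s\in I}\tilde V_s$ each term is a logarithmic form of order at least $k'P$. The cocycle therefore extends. ∎

For the rest of this section, $V=\{x^2+y^2+z^3+u^2=0\}$. Then $T^1_V=\mathbb C[z]/(z^2)$ has levels $-1$ and $1$. Its dual $H^1(V',\Omega^1)$ is a cyclic module with degrees $-1$ and $1$. A class $\lambda$ generates it exactly when $\langle z,\lambda\rangle\ne0$, that is, when its component of degree $-1$ is nonzero.

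**Lemma 2.2.** *If $0\ne g\in\mathcal O_{V,q}$ has weighted order $k$, then every coefficient of $\operatorname{div}g$ is at most $k/2$.*

*Proof.* The link of $V$ is a homology sphere, and $H^1(V',\mathcal O)=0$ because $V$ has depth 3. So $\operatorname{Pic}V'=0$ and $\mathcal O_{V,q}$ is factorial. Each prime factor of $g$ has weighted order at least 2. ∎

**Lemma 2.3.** *Let $\lambda$ generate $H^1(V',\Omega^1)$. Let $B\subset V$ be a reduced surface seminormal at $q$. Let $W\subset V$ be an analytic subset of dimension $\le1$ containing $q$ and $\operatorname{Sing}B$. Then $\lambda$ has nonzero image in $H^1(V\setminus W,\Omega^1(\log B))$.*

*Proof.* Suppose not. By the residue sequence
$$0\to\Omega^1\to\Omega^1(\log B)\to\mathcal O_B\to0$$
on $V\setminus W$, the restriction of $\lambda$ is the coboundary of a holomorphic function $h$ on $B\setminus W$. Shrink $V$ so that $B$ has normal crossings on $V'$.

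Let $O$ be a small ball around a point of $W\setminus\{q\}$. Since $\lambda|_O=0$, the function $h$ is the residue of a logarithmic form on $O\setminus W$. The sheaf $\Omega^1_O(\log B)$ is locally free, so this form extends to $O$ by Hartogs' theorem. Hence $h$ is holomorphic on each branch of $B\cap O$. Thus $h$ is holomorphic on the normalization of $B$ outside the finitely many points over $q$, and so on the whole normalization.

Integration against $h$ over a resolution of the strict transform of $B$ defines a $\bar\partial$-closed $(1,1)$-current on $\tilde V$. By the Poincaré–Lelong formula, a constant multiple of its class agrees with $\lambda$ on $V\setminus W$. The restriction $H^1(V',\Omega^1)\to H^1(V\setminus W,\Omega^1)$ is injective, since $W$ has codimension at least 2. Therefore $\lambda$ extends to $H^1(\tilde V,\Omega^1)$.

The class $z\in H^1(V',\Omega^2)$ has degree 1. By Lemma 2.1 it extends to $H^1(\tilde V,\Omega^2)$. Stokes' theorem applied to (1.1) gives $\langle z,\lambda\rangle=0$, a contradiction. ∎

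## 3. Proof of the main theorem 1

We use the Serre dual of a case of the main theorem of [AMPW].

**Theorem 3.1** (Esnault–Viehweg, Arapura; see [AMPW, §2.1]). *Let $Y$ be a smooth projective $n$-fold and $F$ a simple normal crossing divisor. Let $L$ be an ample ℚ-divisor whose fractional part is supported on $F$. Then*
$$H^i(Y,\Omega^j_Y(\log F)(-\lceil L\rceil))=0\qquad\text{for }i+j<n.$$

The next proposition makes no assumption on the base locus.

**Proposition 3.2.** *Let $\mathcal M\subset|-mK_X|$ satisfy $v_{p_i}(\mathcal M)>me_i$ for all $i$, and put $c=\max_i e_i/v_{p_i}(\mathcal M)$. Let $(\lambda_i)\in\bigoplus T^1_{p_i}(e_i)^*$ annihilate the image of $T^1_X$. On the canonical cover $V$ of $p_i$, let $\Delta$ be the pull-back of the fixed divisor of $\mathcal M$. Then $\lambda_i$ maps to zero in*
$$H^{n-2}\big(V\setminus W,\ \Omega^1(\log\Delta_{\rm red})(\lfloor c\Delta\rfloor)\big)$$
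*for some analytic subset $W$ of codimension $\ge2$. This subset lies over $\operatorname{Bs}\mathcal M$ and contains $q$ and $\operatorname{Sing}\Delta_{\rm red}$.*

*Proof.* Take $\alpha$ from Proposition 1.1. Let $\mu:Z_1\to Z$ be a projective morphism which is an isomorphism outside $\Sigma$ and is a resolution as in §2 near $\Sigma$. Write $F_1$ for its exceptional divisor, and $P_i$ for the sum of the divisors $P$ over $p_i$. Put $R_1=\sum\lfloor e_iP_i\rfloor$. By Lemma 2.1(2) and the Mayer–Vietoris sequence, $\alpha$ extends to a class in
$$H^{n-2}\big(Z_1,\Omega^1_{Z_1}(\log F_1)(R_1-\mu^*H)\big).$$

Choose a log resolution $\rho:Y\to Z_1$, and put $g=\mu\rho$, so that $g^*\pi^*\mathcal M=\mathcal N+\Phi$ with $\mathcal N$ free and $\Phi$ fixed. Let $F$ be the simple normal crossing divisor formed by $\operatorname{Supp}\Phi$ and the exceptional locus of $g$. We may take $g$ to be an isomorphism wherever $Z$ and the reduced fixed divisor are smooth and the moving part is free.

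Lemma 2.1(1) gives $\Phi\ge\sum v_{p_i}(\mathcal M)\rho^*P_i$. Hence $c\Phi\ge\rho^*R_1$, and so $R:=\lfloor c\Phi\rfloor\ge\rho^*R_1$. Pulling back the extended class gives
$$\alpha_Y\in H^{n-2}\big(Y,\Omega^1_Y(\log F)(R-g^*H)\big).$$

Let $\Lambda\ge0$ be a $g$-exceptional divisor with $-\Lambda$ relatively ample. Since $cm<1$, the ℚ-divisor
$$L=g^*H-c\Phi-\varepsilon\Lambda\equiv\big((1-cm)g^*H-\varepsilon\Lambda\big)+c\mathcal N$$
is ample for small rational $\varepsilon>0$. Its fractional part is supported on $F$, and $\lceil L\rceil=g^*H-R$. Theorem 3.1 gives $\alpha_Y=0$. Restricting to the part of $V$ over which $g$ is an isomorphism proves the claim. ∎

*Proof of Main Theorem 1.* Let $(\lambda_i)$ annihilate the image of $T^1_X$. In Proposition 3.2 we have $\Delta=0$ and $\dim W\le1$, so $\lambda_i$ vanishes on $V\setminus W$. On the manifold $V'$ the subset $W$ has codimension at least $n-1$. Thus $H^{n-2}_W(V',\Omega^1)=0$, and $\lambda_i=0$. ∎

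## 4. Proof of the main theorem 2

Write $v=v_p$. The form $\omega_0$ has character 1 for $G=\mathbb Z/4$. So local sections of $-mK_X$ at $p$ are functions on $V$ of character $m$.

We need the following facts from Chen and Chen.

**Theorem 4.1** ([CC, §2 and Table A]). *Let $\mathcal B=\{(b_i,r_i)\}$ be the basket of a ℚ-Fano 3-fold. Form $\mathcal B^0$ by replacing each $(b,r)$ with $b\ge2$ by $b$ pairs of types $(1,s)$ and $(1,s+1)$, where $s=\lfloor r/b\rfloor$, whose indices sum to $r$.*

1. *$(-K_X)^3=2P_{-1}-6+\sum b_i(r_i-b_i)/r_i$. This is at least the same expression for $\mathcal B^0$.*
2. *$\mathcal B^0$ has $10-5P_{-1}+P_{-2}$ elements. Exactly $5-6P_{-1}+4P_{-2}-P_{-3}$ of them are $(1,2)$.*
3. *If $P_{-2}=0$, then $\mathcal B$ is one of 23 baskets. Those containing $(1,4)$ and having $(-K_X)^3\le1/36$ are the three in our table, and they have $P_{-3}=0$.*

### Proof of (1)

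Suppose that $v(D)\le m$ for all $m$ and all $D\in|-mK_X|$. Then $P_{-m}$ is at most the dimension of the part of $\mathbb C[V]$ of character $m$ and degree $\le m$.

The monomials of degree $\le3$ are $1,z,x,u,y$, with characters $0,2,1,1,3$. Hence
$$P_{-1}=0,\qquad P_{-2}\le1,\qquad P_{-3}\le1.$$
The ring $\mathbb C[V]$ is free over $\mathbb C[x,y,u]$ with basis $1,z,z^2$. So the dimension above is asymptotic to $\frac14\cdot3\cdot\frac{(m/3)^3}{6}=\frac{m^3}{216}$. Therefore $(-K_X)^3\le1/36$.

The point $p$ contributes a pair $(1,4)$ to $\mathcal B$. By Theorem 4.1(3), it remains to exclude $P_{-2}=1$. In that case $\mathcal B^0$ has 11 elements.

If $P_{-3}=1$, then $\mathcal B^0=\{8\times(1,2),(1,4),(1,r),(1,r')\}$ with $r,r'\ge3$. This gives $(-K_X)^3\ge1/12$.

If $P_{-3}=0$, then $\mathcal B^0=\{9\times(1,2),(1,4),(1,r)\}$ with $r\ge3$. For $r\ge4$ we have $\mathcal B=\mathcal B^0$, so $(-K_X)^3=\frac14-\frac1r$ is zero or at least $1/20$. For $r=3$ there is $0\le j\le9$ with
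$$\mathcal B=\{(9-j)\times(1,2),\ (j+1,2j+3),\ (1,4)\},\qquad(-K_X)^3=-\frac1{4(2j+3)}.$$
Each case contradicts $0<(-K_X)^3\le1/36$. ∎

### Proof of (2)

Choose finitely many $D_j\in|-m_jK_X|$ with $v(D_j)>m_j$ whose common components through $p$ are exactly those of $B_p$. For a common multiple $m$ of the $m_j$, let $\mathcal M$ be spanned by the divisors $(m/m_j)D_j$. Then $v(\mathcal M)>m$.

Suppose that $p$ is not removable. A nonzero functional $\lambda$ on $T^1_p=T^1_p(1)$ then annihilates the image of $T^1_X$. It is a generator of $H^1(V',\Omega^1)$.

Apply Proposition 3.2 with $c=1/v(\mathcal M)$. Lemma 2.2 gives $\lfloor c\Delta\rfloor=0$, and $\Delta_{\rm red}$ is the preimage of $B_p$. The conclusion of the proposition contradicts Lemma 2.3. ∎

### Proof of (3)

Let $S=\{s=0\}\in|-kK_X|$ be the given member. If $v(S)>k$, then $B_p\subset\operatorname{Supp}S$ and (2) applies. Otherwise, up to a scalar, either $k=2$ and $s$ has leading term $z$, or $k=3$ and $s$ has leading term $y$.

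Suppose that $p$ is not removable. Take $\lambda$ as above and $\alpha$ as in Proposition 1.1. We will contradict the residue theorem on a cyclic cover.

**Step 1: the cover.** Take $s$ as the coordinate $z$ if $k=2$, or $y$ if $k=3$. This changes $f$ by terms of weight $>6$. The Jacobian ideal of $f$ relative to $\{s=0\}$ is $(x,y,u,z^3)$ or $(x,u,y^2,z^2)$, and it contains all such terms. They can therefore be removed by a coordinate change preserving $\{s=0\}$ and $v$. These are the normal forms of the boundary singularities $B_3$ and $F_4$ [AGV].

After changing the local trivialization of $H$, we may assume that $f$ is unchanged and that $s=z$ or $s=y$. The local class $\lambda$ is still a generator.

Let $Z'=\{w^k=\pi^*s\}$ in the total space of $H$. Over each point of $\Sigma$ it has the germ
$$V_2=\{x^2+y^2+w^6+u^2=0\}\quad\text{or}\quad V_3=\{x^2+w^6+z^3+u^2=0\},$$
where $w$ has weight 1. The weighted order on $V_k$ is the unique extension of $v$. So the weighted blow-up of these points is equivariant for $\Gamma\times\mu_k$.

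The $w$-chart of each blow-up is smooth. In it the exceptional divisor is the affine surface
$$E_q=\{x^2+y^2+u^2+1=0\}\quad\text{or}\quad\{x^2+z^3+u^2+1=0\},$$
which is the Milnor fiber of the surface singularity $A_{k-1}$.

Take an equivariant resolution $Y$ of the blow-up on which $F=\{w=0\}_{\rm red}$ has simple normal crossings. Choose it to leave unchanged the punctured germs $V_k'$ and a neighborhood of $E=\bigsqcup_q E_q$. Write $F=\bar E+F'$ and $Y^\circ=Y\setminus F'$. Then $\bar E\cap Y^\circ=E$. With $P$ as in §2 for the germs $V_k$, the divisor $\operatorname{div}w-P$ is effective with support $F'$.

**Step 2: a compactly supported class.** The pull-back of $\lambda$ to $V_k'$ has components of degree $\ge-1$. By Lemma 2.1 and Mayer–Vietoris, $w\alpha$ extends to a class in $H^1(Y,\Omega^1_Y(\log F)(-F'))$.

Its residue along $\bar E$ lies in
$$H^1(\bar E,\mathcal O(-F'))=\operatorname{Gr}^0H^1_c(E,\mathbb C),$$
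where $\operatorname{Gr}$ refers to the Hodge filtration. This group is zero, since $E$ is a smooth affine surface. So the class lifts to
$$\delta\in H^1(Y,\Omega^1_Y(\log F')(-F'))=\operatorname{Gr}^1H^2_c(Y^\circ,\mathbb C).$$
After averaging, $\delta$ is $\Gamma$-invariant.

**Step 3: $\delta$ is nonzero on $E$.** Suppose that its restriction to $\operatorname{Gr}^1H^2_c(E,\mathbb C)$ is zero. Then $\delta$ comes from $H^1(Y,\Omega^1_Y(\log F)(-F))$. Every $\xi\in H^1(V_k',\Omega^2)$ of degree 0 extends with logarithmic poles, by Lemma 2.1. The product of these two extensions has no pole, so Stokes' theorem gives $\langle\xi,w\lambda\rangle=0$.

By (1.1) for $V_k$, the degree 0 component $w\lambda_{-1}$ of $w\lambda$ vanishes. Here $\lambda_{-1}$ is the degree $-1$ component of $\lambda$.

However, the $\mu_k$-eigensheaf of the direct image of $\Omega^1_{V_k'}$ with the character of $w$ is $w\cdot\Omega^1_{V'}(\log S)$. Since $\lambda_{-1}$ is a generator, Lemma 2.3 gives $w\lambda_{-1}\ne0$. This contradiction proves the claim.

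The group $\Gamma$ permutes the $E_q$ transitively. So for each $q$ the restriction
$$H^2_c(Y^\circ,\mathbb Q)^\Gamma\to H^2_c(E_q,\mathbb Q) \tag{4.1}$$
is nonzero. The target is an irreducible rational representation of $\mu_k$: it has rank one for $k=2$, and $\mu_3$ rotates the $A_2$ lattice for $k=3$. Hence (4.1) is surjective.

**Step 4: the residue theorem.** Choose $\sigma\in H^0(X,-4K_X)$ with $\sigma(p)\ne0$, and regard it as a 3-form with values in $-5K_X$. Then $\varphi=\sigma/w^5$ is a $\Gamma$-invariant rational 3-form on $Y$. It is holomorphic on $Y\setminus F$, because $Z$ has canonical singularities.

Since $\omega_0$ has degree 5, in the $w$-chart we have
$$\varphi=(c_0+O(w))\,\frac{dw}{w}\wedge\omega_{E_q},\qquad c_0\ne0,$$
where $\omega_{E_q}$ is the Poincaré residue form. The class of $\omega_{E_q}$ in $H^2(E_q,\mathbb C)$ is nonzero: it corresponds to 1 in the Milnor algebra of $A_{k-1}$.

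The Gysin image of $\operatorname{Res}_E\varphi$ in $H^4(Y^\circ,\mathbb C)$ is zero. Thus for every $\Gamma$-invariant $\gamma\in H^2_c(Y^\circ,\mathbb C)$,
$$0=\int_E\gamma\wedge\operatorname{Res}_E\varphi=|\Sigma|\,c_0\int_{E_q}\gamma\wedge\omega_{E_q}.$$
By the surjectivity of (4.1) and Poincaré duality, $[\omega_{E_q}]=0$. This is a contradiction. ∎

### Proof of the corollaries

Corollary 0.4 follows from Lemma 1.2 and parts (1) and (2), since the basket, degree and anti-plurigenera are deformation invariants.

For Corollary 0.5, the sheaves $\mathcal O(-mK)$ commute with base change in deformations of terminal 3-folds, and $H^1(X,-mK_X)=0$. So all their sections extend to nearby fibers. Moreover, ordinary points deform to ordinary points [Mi, Lemma 2.8]. Hence the hypotheses persist under small deformations. By Lemma 1.2 it suffices to show that they make every $A_{1,2}/4$ point $p$ removable.

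In case (2) this is Main Theorem 2(3).

In case (1), let $\mathcal M\subset|-mK_X|$ be the subsystem defined by $v_p>m$. It has codimension at most 1 for $m=2,3$. For $m=4$ it has codimension at most 2, the relevant monomials being $1$ and $z^2$. Since $-K_X$ is ample, the hypotheses give $\dim\operatorname{Bs}\mathcal M\le1$. Main Theorem 1 now applies with $e=1$. ∎

## 5. Examples

**Example 1.** Let $X\subset\mathbb P^4$ be the cone over the cubic surface $x^3+y^3+z^3+u^3=0$, with vertex $p$. The quadrics singular at $p$ give $\mathcal M\subset|-K_X|$ with $v_p(\mathcal M)=2$ and base locus $\{p\}$.

Main Theorem 1 lifts the quotient $T^1_p(1)$. The monomial $xyzu$ has level 2 and does not lift, because every first order deformation of $X$ is a cubic. So the inequality $v_p(\mathcal M)>me$ cannot be weakened to $\ge$.

**Example 2.** A node of an $n$-fold has level $n-3$. Let $X$ be a nodal Fano $n$-fold, and let $D$ be the exceptional divisor of the blow-up of one node. Suppose that the pull-back of $-K_X$ minus $tD$ is ample for some rational $t>n-3$. A high multiple gives a system $\mathcal M$ as in Main Theorem 1. So some first order deformation of $X$ smooths that node. For $n\ge4$ the level is positive, and the coboundary method does not apply.

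**Example 3.** Lemma 2.3 fails without seminormality. Write $V=\{ab=y^2+z^3\}$ and take $B=\{b=0\}$, which has a cuspidal edge along the $a$-axis. Consider the following local 1-forms on $V'$:

- $(3y\,dz-2z\,dy)/ab$ where $a\ne0$;
- $-(z/y)\,db/b$ where $y\ne0$;
- $0$ where $b\ne0$.

They have the same logarithmic polar part along the smooth locus of $B$. So their differences are holomorphic, and they define a class $\lambda\in H^1(V',\Omega^1)$ of degree $-1$. By construction, $\lambda$ vanishes in the cohomology of $\Omega^1(\log B)$ away from the $a$-axis.

If $\lambda$ were zero, there would be a form $\eta$ of degree $-1$ on $V'$ with this polar part. Then $b\eta$ would be a nonzero holomorphic form of degree 2, hence a multiple of $dz$. But $dz/b$ is not logarithmic. So $\lambda$ is a generator, and the second alternative of Corollary 0.4 cannot be removed by strengthening Lemma 2.3 to all surfaces.
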